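# Stable Matching from a Wrong Guess

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matching markets are often cleared when a good guess of the outcome is available. We ask whether Deferred Acceptance can be started from such a guess at a cost governed by its error. We show that it can, whenever colleges' choices are substitutable and size monotone. Suppose the predicted ranks are within $\ell_1$ distance $\eta$ of a stable matching. Once the guess has been evaluated, a randomized procedure reaches a stable matching by revising $O(\eta)$ distinct applications in $O(\eta\log(2+\eta))$ expected steps. The first bound is optimal on every instance, and the second is optimal up to the logarithm. Nothing needs to be known about the size or direction of the errors. We also obtain the applicant-optimal matching, and give applications to re-matching, succinct preferences and growth models.

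## 1 Introduction

Deferred Acceptance (DA) starts every applicant at the top of her list and moves her down one college at a time (Gale and Shapley, 1962). It thus ignores what a clearinghouse often knows. The same market may have been cleared yesterday, before a few participants changed their minds, or past data may predict roughly where each applicant will end up. For assignment and flow problems, such information can be turned into a *warm start* whose cost depends on the prediction error (Dinitz et al., 2021; Sakaue and Oki, 2022; Davies et al., 2023). Can DA be warm-started too?

The best results so far are due to McCauley, Moseley, Niaparast and Singh (2026), and they rest on a promise. If each agent on one side is given a window known to contain her stable partner, the number of proposals is at most the total length of the windows. If all errors are known to have the same sign, it is linear in the number of agents and the total error. These authors also consider bounds in terms of the average error without a promise. They show that merely evaluating a prediction can take $\Omega(n^2)$ queries, even when only six of the agents are mispredicted. This leaves open whether evaluation is the only obstacle. Once an arbitrary guess has been evaluated, can it be corrected at a cost proportional to its error?

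We answer this question affirmatively. We interpret the guess as telling each applicant how far down her list to apply. Each college holds the applications it prefers. An applicant held nowhere has a *deficit*, and one held by several colleges has *surpluses*. We then add or withdraw one application at a time.

Our first result (Theorem 1) is that a stable matching can be reached by touching $O(\eta)$ applicant–college pairs in $O(\eta\log(2+\eta))$ moves, where $\eta$ is the distance from the guess to the nearest clearing state. Every procedure must touch at least $\eta$ pairs. Our second result (Theorem 2) gives the corresponding guarantee for the applicant-optimal stable matching, with an additional $O(n)$ term.

One might expect the obvious rule to work: let applicants with a deficit apply further, and let those with a surplus withdraw their last application. But the order of these moves matters. Consider three applicants and three colleges with one seat each.

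| Applicant | Preferences | College | Priorities |
|---|---|---|---|
| 1 | $c_1,c_2,c_3$ | $c_1$ | $2,3,1$ |
| 2 | $c_2,c_3,c_1$ | $c_2$ | $3,1,2$ |
| 3 | $c_3,c_1,c_2$ | $c_3$ | $1,2,3$ |

Giving everyone her first choice is stable. Suppose the guess is $(2,1,1)$, so it is off by one. Applicant 1 is held twice and applicant 2 is not held. Applicant 2 applies to $c_3$ and displaces applicant 3. Applicant 1 then withdraws from $c_2$, which takes applicant 2 back. The state is now $(1,2,1)$, a rotation of the one we started from. Strict alternation therefore never ends. Example 1 in Section 4 shows that completing all moves of one kind first is no remedy. With an error of two, either order can take $\Omega(n^2)$ moves.

The difficulty is that deficits and surpluses may point away from the solution. The key step is to show that they cannot do so together (Proposition 1). Misleading deficits are outnumbered, weakly, by correct surpluses, and misleading surpluses by correct deficits. So if the deficits have been led astray, the surpluses are reliable. Our procedure follows the deficits for a random length of time and then follows the surpluses, confining both to a slowly growing range around the guess.

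The results are most useful when the guess is cheap to evaluate. They allow a stable matching to be updated, after changes on both sides, in time near-linear in the size of the change and the resulting movement in ranks. They also give promise-free algorithms for markets with few distinct preference lists.

Two limitations should be noted. The procedure is randomized, and we do not know whether the logarithm in its number of moves is needed.

**Other Related Literature.** DA can be resumed when all displacements run in one direction, as in the vacancy chains of Blum, Roth and Rothblum (1997). We use the standard view of stable matchings as fixed points of a monotone system (Adachi, 2000; Fleiner, 2003; Hatfield and Milgrom, 2005). The counting argument behind Proposition 1 is related to proofs of the rural hospital theorem. McCauley et al. show that, after lists are truncated at the predicted ranks and the other side proposes, unmatched hospitals are under-predicted. This corresponds to the case of Proposition 1 with no surpluses.

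Price adjustment from an arbitrary starting point (Ausubel, 2006) and the warm starts of Sakaue and Oki (2022) descend a convex potential. Our argument uses only ordinal information.

The closest algorithm is that of Friedrich and Levine (2013) for growth models. They begin with an approximate solution, cancel "hills" against "holes," and then remove cycles in the manner of Wilson (1996). They prove correctness and report observed running times. We know of no earlier near-linear bound for such a correction in terms of the error. Our final stage is their cycle removal, implemented like the rotation search of Gusfield (1987). The new part is the procedure that precedes it.

Section 2 describes the model and Section 3 states the theorems. Section 4 sketches the proofs, Section 5 gives the applications, and Section 6 concludes. Complete proofs are in the appendices.

## 2 Model Primitives

There are $n$ applicants and finitely many colleges. The list of applicant $i$ consists of her acceptable colleges in decreasing order of preference, followed by her outside option. Its length is $L_i$.

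College $c$ chooses a subset $\mathrm{Ch}_c(A)$ from each set $A$ of applicants. For all $A\subseteq A'$, we assume:

- *Substitutability:* $\mathrm{Ch}_c(A')\cap A\subseteq \mathrm{Ch}_c(A)$.
- *Size monotonicity:* $|\mathrm{Ch}_c(A)|\le|\mathrm{Ch}_c(A')|$.

A college with a strict priority order and a capacity satisfies both conditions.

A matching $\mu$ assigns each applicant an entry of her list, and $\mu(c)$ denotes the set assigned to $c$. The matching is *stable* if $\mathrm{Ch}_c(\mu(c))=\mu(c)$ for every $c$, and no applicant $i$ prefers to her assignment a college $c$ with $i\in\mathrm{Ch}_c(\mu(c)\cup\{i\})$. We write $r_i(\mu)$ for the position of $i$'s assignment in her list.

A *state* is a vector $x$ with $x_i\in\{0,\dots,L_i\}$. In state $x$, applicant $i$ has applications standing at the first $x_i$ entries of her list. Each college holds its choice from its standing applications. An outside option always holds its application. Let
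$$e_i(x)=1-\#\{\text{applications of } i \text{ that are held}\}.$$
Applicant $i$ has one *deficit* if $e_i(x)=1$, and $k$ *surpluses* if $e_i(x)=-k<0$. We call both kinds *signals*. Their total numbers are $P(x)$ and $Q(x)$, and we set $R(x)=P(x)+Q(x)$.

A state without signals is *clearing*. The held applications in a clearing state form a stable matching, and $r(\mu)$ is clearing for every stable $\mu$ (Lemma 1).

A *move* raises or lowers one coordinate $x_i$ by one. It *touches* the pair formed by $i$ and the entry added or withdrawn. DA starts at $x=0$ and keeps raising applicants who have a deficit.

We start instead from an arbitrary *guess* $x^0$. Its errors are
$$\eta=\min_{z\text{ clearing}}\|x^0-z\|_1,\qquad \eta^*=\|x^0-r(\mu^*)\|_1,$$
where $\mu^*$ is the applicant-optimal stable matching. Thus $\eta\le\|x^0-r(\mu)\|_1$ for every stable $\mu$. Neither error is known to the procedure.

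To *evaluate* the guess is to determine which applications are held at $x^0$. Sections 3 and 4 count the moves made after evaluation. Section 5 accounts for the evaluation as well.

## 3 Analysis of Warm Starts

The procedure records the lowest and highest values, $l_i$ and $h_i$, that each $x_i$ has taken. Initially $l=h=x^0$. A move is *old* if it keeps $x_i$ within $[l_i,h_i]$. Otherwise it is *new*, and the interval is extended. The number of pairs touched so far is
$$B=\sum_i(h_i-l_i).$$

**Definition 1 (two-sided DA).** If $R(x^0)=0$, stop. Otherwise put
$$J=1+\lfloor\log_{8/7}R(x^0)\rfloor,\qquad K=4J.$$
Perform rounds until no signal remains. At the start of each round, set $T=2+\lfloor B/K\rfloor$. A round consists of an ascent followed by a descent.

*Ascent.* Repeat the following steps.

1. While some applicant with a deficit has $x_i<h_i$, raise her.
2. If no deficit remains, end the ascent. Otherwise end it with probability $1/T$.
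3. Choose a deficit uniformly at random and raise its owner.

*Descent.* Repeat the following steps $T$ times.

1. While some applicant with a surplus has $x_i>l_i$, lower her.
2. If no surplus remains, end the descent. Otherwise choose a surplus uniformly at random and lower its owner.

In both phases, the moves in step 1 are old and the randomly chosen moves are new.

**Theorem 1.** *For every market and every guess, two-sided DA stops almost surely at a clearing state, and hence at a stable matching. In expectation it touches at most $64\eta$ pairs and makes $O(\eta\log(2+\eta))$ moves.*

Any sequence of moves from $x^0$ to a clearing state touches at least $\eta$ pairs. The first bound is therefore optimal up to a constant on every instance, even compared with a procedure that knows the solution. The constants do not depend on the numbers of participants or on the capacities.

Theorem 1 does not say which stable matching is found. In applications one usually wants the outcome of DA itself, and this can be had at little further cost.

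**Theorem 2.** *Two-sided DA, followed by the cycle removal of Appendix A, stops almost surely at the state $r(\mu^*)$. In expectation it touches $O(n+\eta^*)$ pairs and makes $O(n+\eta^*\log(2+\eta^*))$ moves.*

The guess and the random choices thus affect only the cost. The outcome is exactly that of DA.

## 4 Proof Sketches: Misleading Signals and Random Stopping

We first show why neither kind of signal can be followed to exhaustion.

**Example 1.** Take applicants $i\in\mathbb Z_m$ and one-seat colleges $c_j$, $j\in\mathbb Z_m$. Applicant $i$ ranks $c_i,c_{i+1},\dots,c_{i+m-1}$ in that order. Her *level* at $c_j$ is $(j-i)\bmod m$, and colleges prefer higher levels. For each $k$, giving everyone her $k$-th choice is stable. We modify this market in two ways.

(a) Add an applicant $a$ whose first choice is a private college and whose second choice is $c_0$, where she has top priority. Giving everyone her first choice is stable. Guess this matching, except that $x_a=2$.

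Suppose we raise applicants with deficits until none is left. The original $m$ applicants compete for $m-1$ seats, so one of them, $u$, is rejected everywhere. Each $c_j$ with $j\ne0$ then holds a different applicant, whose level there exceeds that of $u$. The levels of $u$ at these colleges are distinct. Hence at least $m(m-1)/2$ moves were made.

(b) Instead, add an applicant $b$ who lists only a new one-seat college $c_b$. This college ranks $b$ first and applicant $0$ second, and it is put at the top of $0$'s list. Matching $b$ with $c_b$ and everyone else with her last college is stable. Guess this matching, except that $x_b=0$.

Suppose we lower applicants with surpluses until none is left. Applicant $0$ is held by $c_b$ throughout, so in the end some $c_j$ has no applications. Each applicant has withdrawn from $c_j$ and from all later colleges on her list. This takes at least $m(m+1)/2$ moves.

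In the disjoint union of (a) and (b), the guess has $\eta\le2$. Yet both "applications first" and "withdrawals first" take $\Omega(n^2)$ moves. ∎

Fix a clearing state $z$. Call a deficit of $i$ *correct* if $x_i<z_i$, and a surplus of $i$ *correct* if $x_i>z_i$. All other signals are *misleading*.

**Proposition 1.** *In every state,*
$$\#\{\text{misleading deficits}\}\le\#\{\text{correct surpluses}\},$$
$$\#\{\text{misleading surpluses}\}\le\#\{\text{correct deficits}\}.$$

The reason is that one application displaces at most one other. Consider the applicants who have applied too far. Every seat they take from someone else shows up as an additional held application within their own group.

Proposition 1 says that at least half of all signals are correct. This alone is not enough, since one correct move and one misleading move may cancel forever, as in the introduction. The intervals $[l_i,h_i]$ make progress permanent. A new move at a correct signal covers a fresh unit of the distance from $x^0$ to $z$, so there are at most $\|x^0-z\|_1$ such moves in total.

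The remaining problem is the cost of old moves. An ascent or a descent is monotone, so it crosses the recorded intervals only once. We should therefore change direction rarely.

Random stopping makes this possible. Because the ascent has a memoryless length, the expected share of correct deficits at its end is proportional to the expected number of correct new moves it has made. If that share is large, the ascent was productive. If it is small, Proposition 1 makes the descent productive for as long as the number of signals stays roughly constant.

A round can thus be wasted only by eliminating a constant fraction of the signals, which happens at most $J$ times. The choice $T\approx B/(4J)$ keeps the total waste below a fixed fraction of the work.

## 5 Implications for Market Design and Computation

The bounds in this section include the evaluation of the guess. Running times are for a word RAM.

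### 5.1 Re-matching after changes on both sides

Suppose colleges have priority orders and capacities, and there are $N$ participants in all. Arrivals and departures can be represented by changes in lists or capacities.

**Corollary 1.** *There is a data structure that maintains the applicant-optimal stable matching with the following guarantee. Suppose the lists or capacities of any $k\ge1$ participants change, and the applicants' rank vector changes from $r$ to $r'$. Then the update takes expected time*
$$O\big((kN+\|r-r'\|_1\log N)\log N\big).$$

The bound depends only on the matchings before and after the update. It does not depend on the intermediate matchings that would arise if the changes were processed one at a time.

### 5.2 Clearing a market from a prediction

Consider $n$ applicants and $n$ one-seat colleges, with complete lists. Suppose first that preferences are elicited by pairwise comparisons. The standard implementation of DA uses $O(n^2\log n)$ comparisons, while even verifying stability needs $\Omega(n^2)$ (Gonczarowski, Nisan, Ostrovsky and Rosenbaum, 2019).

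**Corollary 2.** *Given any guess, a stable matching can be found with $O(n^2+\eta\log^2n)$ expected comparisons. The applicant-optimal one can be found with $O(n^2+\eta^*\log^2n)$.*

Evaluation is much cheaper when each side uses only $k$ distinct lists. This is the list model of Moeller, Paturi and Schneider (2016).

**Corollary 3.** *With $k$ distinct lists on each side and any guess, the applicant-optimal stable matching can be found in expected time*
$$O\big(k^2n+k(n+\eta^*\log n)\log n\big).$$

Neither corollary needs a promise about the guess. Neither improves the worst case when the guess is uninformative.

### 5.3 Growth models

Our proofs apply to the abelian stack model of Friedrich and Levine (2013), which includes internal diffusion-limited aggregation and rotor-router aggregation.

Each vertex of a finite directed graph $(V,E)$ carries some chips and an infinite stack of outgoing edges. A vertex with at least two chips *fires* by sending one along the next edge in its stack. Assume that firing terminates. The *odometer* $u$ records how often each vertex fires.

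**Corollary 4.** *Given any $x^0\in\mathbb Z_{\ge0}^V$ and the signed chip configuration obtained by forcing these numbers of firings, the odometer can be computed with*
$$O\big(|V|+\|x^0-u\|_1\log(2+\|x^0-u\|_1)\big)$$
*expected stack accesses.*

## 6 Conclusion

Once a guess has been evaluated, correcting it costs little more than its error. This holds even though every simple order of applications and withdrawals considered above can fail badly. The argument needs only that one application displaces at most one other, which is why it extends beyond matching. It remains open whether a deterministic procedure achieves a near-linear number of moves, and whether the logarithmic factor can be removed.

## Appendix A Conservative Systems and Cycle Removal

We prove the theorems in a slightly more general setting. Let $V$ be a set of $n$ sites. States are integer vectors with $0\le x_v\le L_v$, where $L_v=\infty$ is allowed. Write $\mathbf 1_v$ for a unit vector and $\mathbf 1_S$ for the indicator of a set $S$.

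A map $e$ from states to $\mathbb Z^V$ is a *conservative system* if it satisfies two conditions.

- **(C1)** Raising $x_v$ by one changes $e$ by $0$, by $-\mathbf 1_v$, or by $\mathbf 1_w-\mathbf 1_v$ for some $w\ne v$.
- **(C2)** We have $e_v(x)\ge-1$ if $x_v=0$, and $e_v(x)\le0$ if $x_v=L_v$.

Site $v$ has $\max(e_v,0)$ deficits. It has $\max(-e_v,0)$ surpluses if $x_v>0$, and none if $x_v=0$. Thus $z$ is clearing exactly when
$$e(z)\le0,\qquad e_v(z)=0\text{ whenever }z_v>0.$$
We assume that a clearing state exists. By (C2), a site with a deficit can always be raised, so Definition 1 applies unchanged.

At a clearing state $y$, define a *pointer* at each site:
$$
\pi_y(v)=
\begin{cases}
v & \text{if } y_v>0 \text{ and lowering } v \text{ leaves } e \text{ unchanged},\\
w & \text{if } y_v>0 \text{ and lowering } v \text{ changes } e \text{ by } \mathbf 1_v-\mathbf 1_w,\ w\ne v,\\
\bot & \text{otherwise.}
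\end{cases}
$$
A pointer can be found with at most two moves, by lowering $v$ and raising it again. A *cycle* is a nonempty set of sites permuted cyclically by $\pi_y$. A single site pointing to itself counts as a cycle.

**Cycle removal.** Start at a clearing state, with all sites *unfinished* and an empty path. While an unfinished site exists, do the following. If the path is empty, put an unfinished site on it. Then find the pointer of the last site on the path.

- If it is $\bot$ or a finished site, mark all sites on the path finished and empty the path.
- If it is an unfinished site off the path, append that site.
- If it is a site on the path, lower each site from that one to the end once, and delete those sites from the path.

## Appendix B Preliminary Theoretical Results

**Lemma 1.** *The matching market is a conservative system. A clearing state $x$ induces a stable matching $\mu$ with $r(\mu)\le x$. Conversely, $r(\mu)$ is clearing for every stable $\mu$.*

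*Proof.* Add an applicant $i$ to a set $A$ of applications at a college. Substitutability gives
$$\mathrm{Ch}(A\cup\{i\})\subseteq\mathrm{Ch}(A)\cup\{i\},$$
and the size of the choice does not fall. So either the choice is unchanged, or $i$ is added, or $i$ replaces one applicant. An outside option simply accepts. This proves (C1). We have $e_i=1$ when $x_i=0$, and the outside option is held when $x_i=L_i$. This proves (C2).

The two assumptions on choices also imply
$$\mathrm{Ch}(A')\subseteq A\subseteq A'\quad\Longrightarrow\quad\mathrm{Ch}(A)=\mathrm{Ch}(A'). \tag{1}$$
Indeed, substitutability gives $\mathrm{Ch}(A')\subseteq\mathrm{Ch}(A)$, and size monotonicity forces equality.

Let $x$ be clearing, and let $\mu$ consist of the held applications. Clearly $r(\mu)\le x$. By (1), $\mathrm{Ch}_c(\mu(c))=\mu(c)$. If $i$ prefers $c$ to her assignment, she has a standing application at $c$. So (1) gives $\mathrm{Ch}_c(\mu(c)\cup\{i\})=\mu(c)$, and $\mu$ is stable.

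Conversely, let $\mu$ be stable, and let $A_c$ be the set of applications at $c$ in state $r(\mu)$. If some $i\in A_c\setminus\mu(c)$ belonged to $\mathrm{Ch}_c(A_c)$, substitutability would make $(i,c)$ a blocking pair. Thus $\mathrm{Ch}_c(A_c)\subseteq\mu(c)$, and (1) gives $\mathrm{Ch}_c(A_c)=\mu(c)$. Every applicant is therefore held exactly once. ∎

From now on we work in an arbitrary conservative system.

**Lemma 2.** *If $x\ge y$ on $S\subseteq V$ and $x\le y$ off $S$, then*
$$\sum_{v\in S}e_v(x)\le\sum_{v\in S}e_v(y).$$

*Proof.* Pass from $y$ to $x$ by raising sites in $S$ and lowering sites outside $S$. By (C1), no such move increases the sum over $S$. ∎

*Proof of Proposition 1.* First take
$$S=\{v:x_v>z_v\}\cup\{v:x_v=z_v,\ e_v(x)>0\}.$$
Lemma 2 gives $\sum_Se_v(x)\le\sum_Se_v(z)\le0$. The positive terms on the left count exactly the misleading deficits. The negative terms count exactly the correct surpluses. This proves the first inequality.

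Next take
$$S=\{v:x_v<z_v\}\cup\{v:x_v=z_v>0,\ e_v(x)<0\}.$$
Since $z_v>0$ on $S$, Lemma 2 with the states exchanged gives $0=\sum_Se_v(z)\le\sum_Se_v(x)$. The positive terms on the right count exactly the correct deficits. Every misleading surplus is counted among the negative terms. This proves the second inequality. ∎

**Lemma 3.** *Let $z$ be clearing.*

1. *Every state satisfies $R(x)\le3\|x-z\|_1$.*
2. *Neither $P$ nor $Q$ increases during two-sided DA.*
3. *The number of correct deficits does not increase during a descent.*

*Proof.* By (C1), $\|e(x)-e(z)\|_1\le2\|x-z\|_1$. The number of signals at $v$ is at most $|e_v(x)-e_v(z)|$, unless $z_v=0<x_v$. In that case (C2) allows at most one more. There are at most $\|x-z\|_1$ such sites, which proves part 1.

Raising a site with a deficit leaves its value of $e$ nonnegative. Another site can gain a deficit only if the raised site loses one, and no site gains a surplus. Similarly, lowering a site with a surplus leaves its value of $e$ nonpositive. Another site can gain a surplus only if the lowered site loses one, and no site gains a deficit. This proves part 2.

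A site that has a deficit at some point of a descent has thus had one since the descent began. It has not been moved, so its deficits have not changed status. This proves part 3. ∎

Call a round a *drop* if it reduces $R$ to less than $7/8$ of its value at the start of the round.

**Lemma 4.** *Fix a clearing state $z$ and condition on the history before a round. Let $M$ be the number of new moves made at correct signals during the round. Then*
$$T\le T\Pr(\text{drop})+10\,\mathbb E M. \tag{2}$$

*Proof.* At each visit to step 2 of the ascent, let $g$ be the fraction of deficits that are correct, with $g=0$ if there are none. Let $G$ be its value at the last visit. Let $M_\uparrow$ and $M_\downarrow$ count the correct new moves in the ascent and the descent.

Condition on the history at a visit with $g>0$. The ascent ends there with probability $1/T$, so this visit contributes $g/T$ to the expectation of $G$. It contributes $(1-1/T)g$ to the expectation of $M_\uparrow$. A visit with $g=0$ contributes to neither. Summing over visits and using $T\ge2$, we get
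$$\mathbb E M_\uparrow=(T-1)\,\mathbb E G\ge\tfrac T2\,\mathbb E G. \tag{3}$$

For $s=1,\dots,T$, let $f_s$ be the fraction of surpluses that are correct just before the $s$-th new move of the descent. Put $f_s=0$ if that move does not occur. Then
$$\mathbb E M_\downarrow=\mathbb E\sum_{s=1}^Tf_s. \tag{4}$$

We claim that every realization satisfies
$$\mathbf 1\{\text{drop}\}+5G+\frac2T\sum_{s=1}^Tf_s\ge1. \tag{5}$$
Suppose the round is not a drop. Let $P_0,Q_0,R_0$ be the initial counts. By Lemma 3, throughout the round,
$$P_0-R_0/8\le P\le P_0,\qquad Q_0-R_0/8\le Q\le Q_0.$$

If $Q_0<3R_0/8$, then $P>R_0/2$ at the end of the ascent. By Proposition 1, fewer than $3R_0/8$ deficits are misleading. Hence $G>1/4$, and (5) holds.

If $Q_0\ge3R_0/8$, then $P\le5R_0/8$ and $Q\ge R_0/4$ throughout. We may assume $G<1/5$. Fewer than $R_0/8$ deficits are then correct at the end of the ascent. By Lemma 3, this remains true during the descent. By Proposition 1, fewer than $R_0/8$ surpluses are misleading at any point of the descent. Since $Q\ge R_0/4>0$, all $T$ new moves occur and each $f_s\ge1/2$. So (5) holds again.

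Multiply (5) by $T$, take expectations, and use (3) and (4). This gives (2). ∎

**Lemma 5.** *Let $y$ be clearing.*

1. *If $\Gamma$ is a cycle, then $y'=y-\mathbf 1_\Gamma$ satisfies $e(y')=e(y)$ and is clearing.*
2. *If also $v\notin\Gamma$ and $\pi_y(v)\notin\Gamma\cup\{v\}$, then $\pi_{y'}(v)=\pi_y(v)$.*
3. *If there is no cycle, then $y\le z$ for every clearing state $z$.*

*Proof.* By (C1), lowering a site raises its own value of $e$ by at most one, raises no other value, and does not decrease $\sum_Ve_v$.

For part 1, a one-site cycle is immediate. Otherwise, $e_w(y')\le e_w(y)$ for $w\notin\Gamma$. If $w\in\Gamma$ has predecessor $v$ on the cycle, then
$$e_w(y')\le e_w(y-\mathbf 1_v)+1=e_w(y).$$
Thus $e(y')\le e(y)$. The sum has not decreased, so equality holds. Since $y'\le y$, the state $y'$ is clearing.

For part 2, the case $y_v=0$ is immediate. If $\pi_y(v)=w\notin\Gamma\cup\{v\}$, then
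$$e_w(y'-\mathbf 1_v)\le e_w(y-\mathbf 1_v)=e_w(y')-1,$$
so $\pi_{y'}(v)=w$. If $\pi_y(v)=\bot$ and $y_v>0$, then
$$\sum_we_w(y'-\mathbf 1_v)\ge\sum_we_w(y-\mathbf 1_v)=\sum_we_w(y')+1,$$
so $\pi_{y'}(v)=\bot$.

For part 3, suppose $S=\{v:y_v>z_v\}$ is nonempty. For $v\in S$, Lemma 2 gives
$$\sum_{w\in S}e_w(y-\mathbf 1_v)\le\sum_{w\in S}e_w(z)\le0=\sum_{w\in S}e_w(y).$$
Lowering $v$ therefore does not increase the sum over $S$, which means that $\pi_y(v)\in S$. Every site of $S$ points into $S$, so there is a cycle. ∎

## Appendix C Proofs of Theorems

### C.1 Proof of Theorem 1

Fix a clearing state $z$ with $\|x^0-z\|_1=\eta$. We may assume $\eta>0$.

A correct new upward move at $v$ increases $h_v$ to a value in $(x_v^0,z_v]$. A correct new downward move decreases $l_v$ to a value in $[z_v,x_v^0)$. Each value is reached in this way at most once. There are therefore at most $\eta$ correct new moves in the whole execution.

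Let $T_k$ be the parameter of round $k$, with $T_k=0$ after termination. Let $B_m$ be the value of $B$ after $m$ rounds, and put
$$S_m=\mathbb E\sum_{k\le m}T_k.$$
An ascent makes at most $T-1$ new moves in expectation, and a descent makes at most $T$. Hence
$$\mathbb E B_m\le2S_m. \tag{6}$$
In particular, every $S_m$ is finite, by induction on $m$.

The count $R$ is a nonincreasing integer, and it is positive at the start of each round. So there are at most $J$ drops. There are also at most $R(x^0)\le3\eta$ drops, by Lemma 3. Since $T_k\le2+B_m/K$ for $k\le m$ and $K=4J$, we have
$$\sum_{\substack{k\le m\\ \text{round }k\text{ is a drop}}}T_k\le6\eta+\frac{B_m}{4}.$$
Summing (2) over rounds and using (6), we obtain
$$S_m\le10\eta+6\eta+\tfrac14\,\mathbb E B_m\le16\eta+\tfrac12S_m.$$
Thus $S_m\le32\eta$ for every $m$. Each executed round has $T_k\ge2$, so the procedure terminates almost surely. By (6) and monotone convergence, it touches at most $64\eta$ pairs in expectation.

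It remains to count all moves. Consider a round that starts with $B$ pairs touched and makes $U$ new moves in its ascent. Each old upward move reduces $\sum_v(h_v-x_v)$ by one, and a new upward move leaves this sum unchanged. So the ascent makes at most $B$ old moves. Likewise, the descent makes at most $B+U$ old moves.

Because $B<KT$, the conditional expected number of moves in the round is at most
$$2B+2\,\mathbb E U+T\le(2K+3)T.$$
The expected total is at most $32(2K+3)\eta$. Finally, $R(x^0)\le3\eta$ gives $K=O(\log(2+\eta))$. ∎

### C.2 Proof of Theorem 2

Let $y$ be the state reached by two-sided DA. Cycle removal maintains the following invariants:

- The state is clearing.
- Each site on the path, except the last, points to its successor.
- Following pointers from a finished site leads through finished sites to $\bot$.

Appending a site and finishing a path plainly preserve these invariants. In the third case of the procedure, the sites that are lowered form a cycle. Parts 1 and 2 of Lemma 5 then preserve the invariants. The one path site whose pointer led into the cycle, if there is one, becomes the last site, and its pointer is recomputed.

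Coordinates are nonnegative, so only finitely many cycles are removed and the procedure terminates. At termination every site is finished, so there is no cycle. By part 3 of Lemma 5, the final state $z^*$ is the least clearing state.

In a matching market, let $\mu$ be the matching induced by $z^*$. By Lemma 1, $r(\mu)\le z^*$ and $r(\mu)$ is clearing, so $r(\mu)=z^*$. Moreover, $z^*\le r(\nu)$ for every stable $\nu$. Hence $\mu=\mu^*$.

Each time a site is put on the path, it is later either finished or lowered. There are thus at most $n+\|y-z^*\|_1$ such placements. Each pointer evaluation either appends a site or deletes at least one. Cycle removal therefore makes $O(n+\|y-z^*\|_1)$ moves. Finally, Theorem 1 gives
$$\mathbb E\|y-z^*\|_1\le\mathbb E\|y-x^0\|_1+\|x^0-z^*\|_1\le64\eta+\eta^*\le65\eta^*.$$
Adding the costs of the two stages proves the theorem. ∎

## Appendix D Proofs of Corollaries

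A move changes $e$ at no more than two sites. We can therefore maintain arrays of signals, with multiplicities, and lists of sites eligible for old moves, in constant amortized time per move. Uniform sampling from the arrays takes constant expected time. It remains to account for evaluating the guess and for determining the effect of a move.

*Proof of Corollary 1.* Store the state $r$, and keep each college's standing applications in a balanced order-statistics tree. A move takes $O(\log N)$ time.

When an applicant's list changes, withdraw her applications and insert the first $\min(r_i,L_i)$ entries of her new list. When a college changes, rebuild its tree and update the counts of held applications. These operations take $O(kN\log N)$ time. They produce an evaluated guess within distance $\|r-r'\|_1$ of $r'$. Apply Theorem 2. ∎

*Proof of Corollary 2.* Use linear-time selection to split each applicant's list at her guessed rank. Store the two parts in heaps, so that her last standing application and her next college are accessible. Store each college's applications in a heap that supports deletion.

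Constructing these heaps and evaluating the guess take $O(n^2)$ comparisons. Each move takes $O(\log n)$ comparisons. Apply Theorems 1 and 2, noting that both errors are $O(n^2)$. ∎

*Proof of Corollary 3.* For each applicant list $t$ and college list $s$, build a range-maximum tree whose leaves are the applicants in the order $s$. The leaf of $i$ stores $x_i$ if she uses list $t$, and zero otherwise. Construction takes $O(k^2n)$ time.

Consider a college $c$ with list $s$. Its best applicant of type $t$ is the first leaf whose value is at least the position of $c$ in list $t$. Its held application can therefore be found in $O(k\log n)$ time, and evaluating the guess takes $O(kn\log n)$ time.

A move updates $k$ trees and recomputes one college's held application, again in $O(k\log n)$ time. Apply Theorem 2. ∎

*Proof of Corollary 4.* Let $e_v(x)$ be one less than the number of chips at $v$ after each site $w$ has been forced to fire $x_w$ times. A firing moves one chip, so (C1) holds. A site that has not fired has a nonnegative number of chips, so (C2) holds with $L_v=\infty$.

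The odometer $u$ is clearing, since at termination each site has at most one chip and each site that fired has exactly one. The least action principle of Friedrich and Levine (2013) states that every $x$ leaving at most one chip at each site satisfies $x\ge u$. Hence $u$ is the least clearing state. Each move accesses one stack entry, so the proof of Theorem 2 gives the bound. ∎
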